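\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\title{A short proof of the perturbed threshold for the square of a Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Parczyk, Sgueglia and Skokan determined how large $p$ must be for the union of $G(n,p)$ with an arbitrary $n$-vertex graph of minimum degree $\alpha n$ to contain the square of a Hamilton cycle. We give a short proof of their theorem, including the logarithmic factors at the points $\alpha=1/(k+1)$. The proof does not use the regularity method. Instead, we split the vertices into random parts and cover these greedily in turn, using each part to clear up what is left of the previous one.
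\end{abstract}

\maketitle

\section{Introduction}

The \emph{square of a Hamilton cycle} is given by a cyclic ordering of all vertices of a graph in which every vertex is adjacent to the next two. Both a large minimum degree and a sufficient supply of random edges force this structure. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that, for large $n$, it is present in every $n$-vertex graph of minimum degree at least $2n/3$. Kahn, Narayanan and Park~\cite{KNP} proved that, for some constant $C$, it is present asymptotically almost surely (a.a.s.) in the binomial random graph $G(n,p)$ whenever $p\ge Cn^{-1/2}$.

The \emph{randomly perturbed graphs} of Bohman, Frieze and Martin~\cite{BFM} allow one to trade these two resources against each other. Fix $\alpha\in[0,1)$ and consider $G\cup G(n,p)$, where $G=G_n$ is an $n$-vertex graph with $\delta(G)\ge\alpha n$. A function $\hat p_\alpha(n)$ is the \emph{perturbed threshold} of an increasing property if, for some constants $C>c>0$, two things hold. When $p\ge C\hat p_\alpha$, the union a.a.s.\ has the property for every choice of the graphs $G_n$. When $p\le c\hat p_\alpha$, it a.a.s.\ fails to have it for some choice. One writes $\hat p_\alpha=0$ if no random edges are needed. Our subject is the following result.

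\begin{theorem}[B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS}]
\label{thm:main}
Containing the square of a Hamilton cycle has perturbed threshold
\[
\hat p_\alpha(n)=
\begin{cases}
0 & \text{if } \alpha\ge\frac23\,,\\
n^{-1} & \text{if } \frac12\le\alpha<\frac23\,,\\
n^{-(k-1)/(2k-3)} & \text{if } \frac1{k+1}<\alpha<\frac1k \text{ for an integer } k\ge2\,,\\
n^{-(k-1)/(2k-3)}(\log n)^{1/(2k-3)} & \text{if } \alpha=\frac1{k+1} \text{ for an integer } k\ge2\,,\\
n^{-1/2} & \text{if } \alpha=0\,.
\end{cases}
\]
\end{theorem}

The first and last lines are the two earlier theorems above, and like~\cite{BPSS} we quote them. We prove the upper and lower bounds in the whole range $0<\alpha<\frac23$.

Most of the original proof is devoted to graphs $G$ that are far from the extremal example. It applies the Regularity Lemma, splits the reduced graph into stars, makes these super-regular, adjusts their sizes and incorporates the exceptional vertices. It then covers each star exactly, by means of two random greedy processes.

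We need none of these steps. The main new point is that a random partition and a plain greedy procedure cover almost all vertices by squares of long paths. One lemma about $4$-cycles supplies these paths, and also supplies a twelve-vertex absorber that takes care of the remaining vertices. As a result, for $\alpha\in(0,\frac23)$ not of the form $\frac1{k+1}$, the only results we quote are Janson's inequality and the bounded differences inequality. At $\alpha=\frac1{k+1}$ we also use, as does~\cite{BPSS}, the known thresholds for factors in random graphs and for Hamilton cycles in random digraphs.

\subsection{Related work}

For $\alpha>\frac12$ the threshold is due to Dudek, Reiher, Ruci\'nski and Schacht~\cite{DRRS}. They combine Janson's inequality with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and we use the same general scheme. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} showed that every $\alpha>0$ lowers the threshold by a power of $n$. From them we take the observation that a structure found in $G(n,p)$ may be assumed to lie in a uniformly random position. Passing a leftover on from one random set to the next is reminiscent of iterative absorption (see~\cite{BGKLMO}). In the purely deterministic setting, a proof of the theorem of~\cite{KSS} without regularity was given by Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS}.

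We use no lemma of~\cite{BPSS}, but several ideas come from there. These are the division of the cycle into deterministic and random edges, the six-vertex connecting path, the lower bound arguments (sketched there and completed here), and the plan of the extremal case. In the extremal case our contribution is a shorter balancing step. Our case distinction, and the type of vertex partition that we use in the extremal case, appear in the work of Antoniuk, Kam\v{c}ev and Reiher~\cite{AKR} on clique factors.

\subsection*{Organisation}

Section~\ref{sec:tools} collects the probabilistic tools. In Section~\ref{sec:overview} we prove the lower bounds, reduce the upper bounds to an extremal and a non-extremal case, and state three auxiliary lemmas. The two cases occupy Sections~\ref{sec:extremal} and~\ref{sec:stability}, and the lemmas are proved in Section~\ref{sec:aux}. Section~\ref{sec:remarks} has some final comments, and Appendix~\ref{sec:appendix} contains two short calculations for $G(n,p)$.

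\subsection*{Notation}

Throughout, $k\ge2$ is a fixed integer on which all constants may depend, $n$ is sufficiently large, $G$ is a graph on $V=[n]$, and $\Gamma\sim G(n,p)$. Neighbours, degrees, the neighbourhood $N(v)$ and the edge counts $e(X)$ and $e(X,Y)$ of vertex sets always refer to $G$. We write $P_j^2$ for the graph on $[j]$ in which two numbers are adjacent if they differ by one or two.

A \emph{tuple} is a sequence of distinct vertices. The tuple $(v_1,\dots,v_h)$ \emph{carries} a graph $F$ on $[h]$ if $v_iv_j\in E(\Gamma)$ for all $ij\in E(F)$. For $h\ge 2$ it is a \emph{square path} if $v_iv_j\in E(G\cup\Gamma)$ whenever $1\le|i-j|\le2$, and its \emph{end-pairs} are then $\{v_1,v_2\}$ and $\{v_{h-1},v_h\}$. \emph{Square cycles} are defined likewise. Disjoint always means vertex-disjoint.

\section{Tools}
\label{sec:tools}

We use the bounded differences inequality in the following form (see~\cite[Theorem~6.2]{BLM}).

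\begin{lemma}
\label{lem:bd}
Let $f$ be a function of $N$ independent random variables that changes by at most $b$ when one variable is changed. Then $\PP[|f-\EE f|\ge t]\le2\exp(-2t^2/(Nb^2))$ for all $t>0$.
\end{lemma}

\subsection{Small subgraphs in random graphs}

We measure $p$ by the parameter
\[
\lambda=n^{k-1}p^{2k-3}\,.
\]
The third and fourth lines of Theorem~\ref{thm:main} correspond to $\lambda=1$ and $\lambda=\log n$. By monotonicity we may always assume $\lambda\le\sqrt n$. Then $np^2=(\lambda^2/n)^{1/(2k-3)}\le1$, so
\begin{equation}
\label{eq:lambda}
n^{j-1}p^{2j-3}=\lambda\,(np^2)^{j-k}\ge\lambda\qquad\text{for }2\le j\le k\,.
\end{equation}

Call a graph \emph{thin} if each of its $2$-connected subgraphs is isomorphic to a subgraph of $P_k^2$. Forests are thin, and so are disjoint copies of $P_k^2$ linked by bridges. The next lemma is a direct consequence of Janson's inequality.

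\begin{lemma}
\label{lem:hit}
Let $F$ be a thin graph on $[h]$, let $\cF$ be a set of $h$-tuples and let $1\le\lambda\le\sqrt n$. Then
\begin{equation}
\label{eq:hit}
\PP[\text{no member of $\cF$ carries $F$}]\le\exp\Big(-\frac{\lambda|\cF|}{2(h+1)^hn^{h-1}}\Big)\,.
\end{equation}
Hence for each $\eta>0$ there is $C=C(h,\eta)$ with the following property. If $\lambda\ge C$ and we are given at most $8^n$ sets $\cF$, each of size at least $\eta n^h$, then a.a.s.\ each of them has a member that carries $F$.
\end{lemma}

In particular, for fixed $c>0$ and large enough $\lambda$, a.a.s.\ every set of at least $cn$ vertices contains a tuple that carries $F$. For the lower bound we need a statement in the opposite direction. Both lemmas are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}
\label{lem:uncovered}
Let $\lambda=(\log n)/(8k^2)$ and let $B\subseteq V$ have size at least $n/2$. Then a.a.s.\ at least $\frac14n^{1-1/(4k)}$ vertices of $B$ lie in no copy of $P_k^2$ in $\Gamma$.
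\end{lemma}

\subsection{Spanning subgraphs in random graphs}

The following two theorems are used only in Section~\ref{sec:extremal}. The first is the case $F=P_k^2$ of the theorem on $F$-factors for strictly $1$-balanced $F$. It applies because every proper subgraph $J$ of $P_k^2$ with $v(J)\ge2$ has $e(J)/(v(J)-1)<(2k-3)/(k-1)$.

\begin{theorem}[Johansson, Kahn and Vu~\cite{JKV}]
\label{thm:JKV}
There is $C$ such that, if $k$ divides $N$ and $N^{k-1}p^{2k-3}\ge C\log N$, then a.a.s.\ $G(N,p)$ contains $N/k$ disjoint copies of $P_k^2$.
\end{theorem}

\begin{theorem}[Angluin and Valiant~\cite{AV}]
\label{thm:AV}
There is $C$ such that, if each arc on $N$ vertices is present independently with probability $p\ge C(\log N)/N$, then a.a.s.\ there is a directed Hamilton cycle.
\end{theorem}

\section{Proof overview}
\label{sec:overview}

\subsection{Strategy}

Most of our square paths move between two disjoint sets $X$ and $Y$, called the \emph{sides}. The edges between the sides come from $G$, and those within a side come from $\Gamma$. We describe such a path by a \emph{word}, which here means a string $w=w_1\dots w_h$ over $\{\sx,\sy\}$ in which no letter occurs more than $k$ times in a row.

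\begin{definition}[Frame]
A tuple $(v_1,\dots,v_h)$ is a \emph{$(w,\zeta)$-frame} in $(X,Y)$ if the following hold.
\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F1} We have $v_i\in X$ when $w_i=\sx$, and $v_i\in Y$ when $w_i=\sy$.
\item\label{F2} Each $v_i$ is adjacent in $G$ to the last two of the earlier vertices on the opposite side (to all of them, if there are fewer than two).
\item\label{F3} If $w_i=w_{i+1}$, then $v_i$ and $v_{i+1}$ have at least $\zeta n$ common neighbours in $X\cup Y$.
\end{enumerate}
\end{definition}

Let $F_w$ be the graph on $[h]$ with the edges $ij$ for which $1\le|i-j|\le2$ and $w_i=w_j$. By~\ref{F2}, a frame that carries $F_w$ is a square path. Moreover, $F_w$ is thin. Indeed, each maximal run of equal letters induces some $P_j^2$ with $j\le k$. Any other edge joins the end of a run to the start of the next run of the same letter, and is therefore a bridge.

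\begin{lemma}[Path Lemma]
\label{lem:path}
Let $\eta>0$ and let $w$ be a word of length $h$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{path:count} If $X,Y\subseteq V$ are disjoint and $e(X,Y)\ge\eta n^2$, then the number of $(w,\eta^4)$-frames in $(X,Y)$ is at least $(\eta^4n/2)^h$.
\item\label{path:find} There is $C=C(h,\eta)$ such that, if $\lambda\ge C$, then a.a.s.\ for all such pairs $(X,Y)$ one of these frames is a square path.
\end{enumerate}
\end{lemma}

\subsection{Lower bounds}

Split $V$ into a set $A$ of size $\lceil\alpha n\rceil$ and its complement $B$. Let $H_\alpha$ be the graph whose edges are all pairs that meet $A$. Then $\delta(H_\alpha)\ge\alpha n$, and every edge of $H_\alpha\cup\Gamma$ inside $B$ belongs to $\Gamma$.

\begin{proposition}
\label{prop:lower1}
Suppose that $\alpha<\frac1k$, or that $k=2$ and $\alpha<\frac23$. There is $c>0$ such that for $\lambda\le c$ a.a.s.\ $H_\alpha\cup\Gamma$ has no spanning square cycle.
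\end{proposition}

\begin{proof}
Suppose there is such a cycle. If $\alpha<\frac1k$, cut it into $\lfloor n/k\rfloor$ disjoint copies of $P_k^2$, of which at most $|A|$ meet $A$. If $k=2$ and $\alpha<\frac23$, cut it into $\lfloor n/3\rfloor$ disjoint triangles, of which at least $(|B|-n/3-2)/2$ have an edge inside $B$. Either way $\Gamma$ contains $s=\lceil\theta n\rceil$ disjoint copies of $P_k^2$, for some $\theta=\theta(\alpha,k)>0$. This has probability at most $(\lambda n)^s/s!\le(e\lambda/\theta)^s$, which tends to zero if $\lambda\le\theta/3$.
\end{proof}

\begin{proposition}
\label{prop:lower2}
If $\alpha=\frac1{k+1}$ and $\lambda\le(\log n)/(8k^2)$, then a.a.s.\ $H_\alpha\cup\Gamma$ has no spanning square cycle.
\end{proposition}

\begin{proof}
We may assume $\lambda=(\log n)/(8k^2)$. Let $g$ be the number of tuples that carry $P_{k+1}^2$. Since $\EE g\le n^{k+1}p^{2k-1}=\lambda n(\lambda^2/n)^{1/(2k-3)}$, a.a.s.\ $g\le n^{1-1/(2k)}$.

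The vertices of $A$ cut a spanning square cycle into $|A|$ possibly empty intervals contained in $B$. Their sizes $\ell_i$ satisfy $\sum_i(k-\ell_i)=(k+1)|A|-n\le k$. An interval with $\ell_i>k$ contributes at least $\ell_i-k$ to $g$, so at most $g+k$ intervals have $\ell_i<k$. Thus all but at most $k(g+k)$ vertices of $B$ lie in a copy of $P_k^2$ in $\Gamma$. By Lemma~\ref{lem:uncovered}, a.a.s.\ this is not the case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and stability}

We call $G$ \emph{$\beta$-extremal} if some set of at least $\frac k{k+1}n$ vertices spans fewer than $\beta n^2$ edges. The next two statements play the roles of the theorems with the same names in~\cite{BPSS}.

\begin{theorem}[Extremal Theorem]
\label{thm:extremal}
There are $\beta,C>0$ such that, if $G$ is $\beta$-extremal, $\delta(G)\ge\frac n{k+1}$ and $\lambda\ge C\log n$, then a.a.s.\ $G\cup\Gamma$ has a spanning square cycle.
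\end{theorem}

\begin{theorem}[Stability Theorem]
\label{thm:stability}
For each $\beta>0$ there are $\gamma,C>0$ such that, if $G$ is not $\beta$-extremal, $\delta(G)\ge(\frac1{k+1}-\gamma)n$ and $\lambda\ge C$, then a.a.s.\ $G\cup\Gamma$ has a spanning square cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\alpha\ge\frac23$ is~\cite{KSS}. For $\alpha=0$ the upper bound is~\cite{KNP}, and the lower bound holds because $n!\,p^{2n}\to0$ for $p\le n^{-1/2}$. Propositions~\ref{prop:lower1} and~\ref{prop:lower2} give all other lower bounds.

Let $\delta(G)\ge\alpha n$. If $\alpha>\frac1{k+1}$, then every set of at least $\frac k{k+1}n$ vertices induces a graph of minimum degree at least $(\alpha-\frac1{k+1})n$. Hence Theorem~\ref{thm:stability} applies with $\beta=\frac13(\alpha-\frac1{k+1})$. This gives the upper bound in the third line and, with $k=2$, in the second. If $\alpha=\frac1{k+1}$, take $\beta$ from Theorem~\ref{thm:extremal}. One of Theorems~\ref{thm:extremal} and~\ref{thm:stability} then applies to $G$, which gives the fourth line.
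\end{proof}

\subsection{Overview of the proof of Theorem~\ref{thm:extremal}}

An extremal graph has a partition $A\cup B$ with $|B|\approx k|A|$ in which almost all pairs between $A$ and $B$ are edges. With a few short square paths we correct the imbalance and cover the atypical vertices of $A$. We then tile the rest of $B$ with copies of $P_k^2$, arrange all the paths cyclically using random edges, and insert a vertex of $A$ between each two consecutive paths.

\subsection{Overview of the proof of Theorem~\ref{thm:stability}}

Split the vertices randomly into many parts of size about $m$. Remove long square paths from the first part until what remains is a sparse set $Y$. As $G$ is not extremal, $Y$ has noticeably fewer than $\frac k{k+1}m$ vertices. Now cover $Y$ by paths that use at most one vertex of the second part for every $k$ vertices of $Y$. This consumes noticeably fewer than $\frac1{k+1}m$ vertices of the second part. So it exhausts no neighbourhood, and it can go on until almost all of $Y$ is covered. Then repeat with the second and third parts, and so on.

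Two further lemmas turn this almost-cover into a spanning square cycle.

\begin{lemma}[Connecting Lemma]
\label{lem:connect}
For each $\zeta>0$ there is $C$ such that for $\lambda\ge C$ a.a.s.\ the following holds. Let $R\subseteq V$ satisfy $\delta(G[R])\ge\zeta n$. Let $P_1,\dots,P_s$, with $1\le s\le\zeta n/12$, be disjoint square paths in $V\setminus R$ whose end-pairs each have at least $\zeta n$ common neighbours in $R$. Then there are disjoint $6$-tuples $Q_1,\dots,Q_s$ in $R$ such that $P_1Q_1\dots P_sQ_s$ is a square cycle.
\end{lemma}

A square path $(v_1,\dots,v_{12})$ is an \emph{absorber} for a vertex $v$ if $v_2v_5$ and $v_8v_{11}$ are edges of $G$ and $v_4,v_6,v_7,v_9\in N(v)$. If $v$ is not on the absorber, then
\begin{equation}
\label{eq:absorb}
(v_1,v_2,v_3,v_5,v_4,v_6,\;v,\;v_7,v_9,v_8,v_{10},v_{11},v_{12})
\end{equation}
is also a square path, since the six edges just listed are the only new ones that it needs. Its first two and last two vertices are unchanged.

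\begin{lemma}[Absorber Lemma]
\label{lem:absorb}
There are $0<\xi<\frac1{2k}$ and $C$ such that the following holds for each fixed $0<\gamma\le\xi/144$. If $\delta(G)\ge\frac n{2k}$ and $\lambda\ge C$, then a.a.s.\ there is a family $\cA$ of at most $\gamma n$ disjoint square paths on $12$ vertices such that every end-pair has at least $\xi n$ common neighbours, and every vertex has at least $\xi\gamma n$ absorbers in $\cA$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:extremal}}
\label{sec:extremal}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $\gamma>0$ be small in terms of $k$, let $\beta=\gamma^3$, and let $\lambda=C\log n$ with $C$ large. Constants in $O(\cdot)$ depend only on $k$. Tripling $p$ changes $\lambda$ by a constant factor, so we may take $\Gamma$ to be the union of three independent copies $\Gamma_1,\Gamma_2,\Gamma_3$ of $G(n,p)$.

\smallskip
\textbf{Choosing the partition.}
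Take a set $S$ with $|S|=\lceil\frac k{k+1}n\rceil$ and $e(S)<\gamma^3n^2$, and let $T=V\setminus S$. Since $\delta(G)\ge|T|$, every vertex $v$ satisfies
\begin{equation}
\label{eq:miss}
|T\setminus N(v)|\le|N(v)\cap S|\,.
\end{equation}
So at most $2\gamma^3n^2$ pairs in $S\times T$ are non-edges. Let $Z$ consist of the vertices of $S$ with at least $\gamma n$ neighbours in $S$ and the vertices of $T$ with at least $\gamma n$ non-neighbours in $S$. Then $|Z|\le4\gamma^2n$. Put
\[
A=\{v\in V:|N(v)\cap S|\ge\gamma n\}\qquad\text{and}\qquad B=V\setminus A\,.
\]
The partitions $(A,B)$ and $(T,S)$ agree outside $Z$. Together with~\eqref{eq:miss}, this gives the following.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Each vertex of $B$ has at most $2\gamma n$ neighbours in $B$ and at most $2\gamma n$ non-neighbours in $A$.
\item\label{E2} Each vertex of $A$ has at least $\gamma n/2$ neighbours in $B$, and each vertex of $A\setminus Z$ has at most $2\gamma n$ non-neighbours in $B$.
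\end{enumerate}
Moreover, the imbalance $\sigma=|B|-k|A|=n-(k+1)|A|$ satisfies $|\sigma|=O(\gamma^2n)$.

A \emph{segment} is a square path with both end-pairs in $B$. If it has $a$ vertices in $A$ and $b$ vertices in $B$, its \emph{weight} is $b-k(a+1)$. The extra $1$ accounts for the vertex of $A$ that will link it to the next segment.

\smallskip
\textbf{Removing the imbalance.}
We show that a.a.s.\ $G\cup\Gamma_1$ contains $|\sigma|$ disjoint segments of total weight $\sigma$, each on at most $3k+1$ vertices.

Suppose $\sigma<0$. A square path in $(A,B)$ with the word $\sy^k\sx\sy^{k-1}\sx\sy^k$ is a segment of weight $-1$. After deleting fewer than $|\sigma|$ such segments, at least $|S||T|-O(\gamma^2n^2)\ge n^2/(4k)$ edges remain between $A$ and $B$. So Lemma~\ref{lem:path}\ref{path:find} provides $|\sigma|$ of them, one after another.

Suppose $\sigma>0$. A square path on $k+1$ vertices of $B$ is a segment of weight $1$. We have $\delta(G[B])\ge\frac n{k+1}-|A|=\frac\sigma{k+1}$. Hence, by~\ref{E1}, every $W\subseteq B$ with $|W|\le(k+1)\sigma$ satisfies
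\[
e(B\setminus W)\ge\frac{\sigma n}{4(k+1)}-2\gamma n|W|\ge\frac{\sigma n}{8(k+1)}\,.
\]
So at least $\frac{\sigma n}{8(k+1)}(n/2)^{k-1}$ tuples $(v_1,\dots,v_{k+1})$ in $B\setminus W$ have $v_1v_2\in E(G)$. Such a tuple is a square path if it carries $P_{k+1}^2$ minus the edge $\{1,2\}$. That graph is a copy of $P_k^2$ with a pendant edge, so it is thin. By~\eqref{eq:hit}, the probability that none of the tuples carries it is at most $e^{-c\lambda\sigma}=n^{-cC\sigma}$, where $c=c(k)>0$. There are at most $(n+1)^{(k+1)\sigma}$ sets $W$, so a.a.s.\ each of them is avoided by a square path on $k+1$ vertices of $B$. We can therefore pick $\sigma$ disjoint such paths greedily.

\smallskip
\textbf{Covering atypical vertices.}
Let $F$ consist of two disjoint copies of $P_k^2$ and an edge from the last vertex of the first to the first vertex of the second. By Lemma~\ref{lem:hit}, a.a.s.\ every set of at least $\gamma n/4$ vertices contains a copy of $F$ in $\Gamma_1$. For each unused $v\in A\cap Z$ in turn, find such a copy among the unused neighbours of $v$ in $B$ and insert $v$ in its middle. This gives a segment of weight $0$. Only $O(\gamma^2n)$ vertices are in use at any time, so by~\ref{E2} there are always enough unused neighbours.

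\smallskip
\textbf{Completing the cycle.}
Suppose we now have $r$ segments, and let $A'\subseteq A\setminus Z$ and $B'\subseteq B$ be the sets of unused vertices. Then $t=|A'|\ge\frac n{2k}$ and $|B'|\ge\frac n2$. The total weight is $|B\setminus B'|-k|A\setminus A'|-kr=\sigma$, which means that $|B'|=k(t-r)$. By Theorem~\ref{thm:JKV}, a.a.s.\ $\Gamma_2[B']$ contains $t-r$ disjoint copies of $P_k^2$. Altogether we obtain $t$ segments that partition $V\setminus A'$.

Draw an arc from a segment $P$ to another segment $P'$ if $\Gamma_3$ joins the last vertex of $P$ to the first vertex of $P'$. Different arcs depend on different pairs of vertices, and $p\ge\lambda/n$ by~\eqref{eq:lambda}. So Theorem~\ref{thm:AV} a.a.s.\ gives a cyclic ordering of the segments along arcs. For each of the $t$ arcs $PP'$ of this cycle, call the set formed by the last two vertices of $P$ and the first two of $P'$ a \emph{gap}. Say that $v\in A'$ \emph{fits} a gap if $N(v)$ contains it.

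By~\ref{E1}, at most $8\gamma n$ vertices of $A'$ fail to fit a given gap. No vertex lies in more than two gaps, so by~\ref{E2} a given vertex of $A'$ fails to fit at most $4\gamma n$ gaps. As $8\gamma n\le t/2$, Hall's theorem gives a bijection from $A'$ to the gaps under which every vertex fits its gap. Inserting each vertex in the middle of its gap yields a spanning square cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}}
\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We may assume $\beta\le\frac13$. Take $\xi$ from Lemma~\ref{lem:absorb} and set
\[
\gamma=\min\Big\{\frac\xi{144},\frac\beta{100k}\Big\}\,,\qquad M=\Big\lceil\frac4{\xi\gamma}\Big\rceil\,,\qquad\eps=\frac1M\,,\qquad L=25M^{17}\,,\qquad m=\eps n\,.
\]
Note that $\delta(G)\ge\frac n{2k}$. For large $C$, the graph $\Gamma$ a.a.s.\ satisfies the conclusions of Lemma~\ref{lem:absorb}, of Lemma~\ref{lem:connect} for $\zeta=\xi/2$ and for $\zeta=\eps^{17}/2$, and of Lemma~\ref{lem:path}\ref{path:find} for $\eta=\eps^4$ and $w=\sy^k(\sx\sy^k)^L$. Fix such a graph $\Gamma$.

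\smallskip
\textbf{The absorbing path.}
Let $\cA$ be given by Lemma~\ref{lem:absorb}. It covers at most $12\gamma n\le\xi n/2$ vertices. So Lemma~\ref{lem:connect}, with $\zeta=\xi/2$ and with $R$ the set of all other vertices, joins the members of $\cA$ into a square cycle. Deleting one connecting tuple leaves a square path $P_0$ on at most $18\gamma n$ vertices that contains every member of $\cA$ as a subpath. Its end-pairs have at least $\xi n/2\ge\eps^{16}n$ common neighbours in $U=V\setminus V(P_0)$.

\smallskip
\textbf{A random partition.}
For each $v\in V$ fix a set $S_v\supseteq V\setminus N(v)$ of size $\lceil(\frac k{k+1}+\gamma)n\rceil$. As $G$ is not $\beta$-extremal, $e(S_v\cap U)\ge(\beta-18\gamma)n^2$. There is a partition $U=V_1\cup\dots\cup V_M$ such that for all $i\in[M]$ and $v\in V$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $|V_i|\le\frac32m$ and $|N(v)\cap V_i|\ge(\frac1{k+1}-20\gamma)m$;
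\item\label{P2} $|S_v\cap V_i|\le(\frac k{k+1}+2\gamma)m$ and $e(S_v\cap V_i)\ge(\beta-20\gamma)m^2$;
\item\label{P3} any two vertices with at least $\eps^{16}n$ common neighbours in $U$ have at least $\eps^{17}n/2$ common neighbours in $V_i$.
\end{enumerate}
Indeed, assign the vertices of $U$ to the parts independently and uniformly. Moving one vertex changes each vertex count above by at most $1$ and each edge count by at most $n$. By Lemma~\ref{lem:bd} and a union bound, a.a.s.\ all these counts are within $n^{2/3}$ and $n^{5/3}$, respectively, of their means. This implies \ref{P1}--\ref{P3}.

\begin{claim}
\label{claim:sparse}
If $Y\subseteq V_i$ and $e(Y)\le2\eps^2m^2$, then $|Y|\le(\frac k{k+1}-\frac\beta2)m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:sparse}]
Suppose not. Then $|Y|\ge m/2$, so some $v\in Y$ has at most $8\eps^2m\le\gamma m$ neighbours in $Y$. The set $S=S_v\cap V_i$ contains all other vertices of $Y$. By~\ref{P2}, we get $|S\setminus Y|\le(\frac\beta2+3\gamma)m$ and $|S|\le m$. Hence $e(S)\le e(Y)+|S\setminus Y||S|\le(\frac\beta2+4\gamma)m^2$, contradicting~\ref{P2}.
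\end{proof}

\textbf{Covering almost everything.}
We greedily choose disjoint square paths in $U$, each of which is a $(w,\eps^{16})$-frame. Lemma~\ref{lem:path}\ref{path:find} provides one in any pair of disjoint sets with at least $\eps^4n^2=\eps^2m^2$ edges between them. For $i=1,\dots,M-2$ in turn we perform the following two steps, before which $V_{i+1}$ is untouched.
\begin{enumerate}[label=(\arabic*)]
\item While the unused part of $V_i$ spans more than $2\eps^2m^2$ edges, split it into two sides with at least half of these edges between them, and choose a path there. Let $Y$ be the unused part of $V_i$ when this stops.
\item While there are at least $\eps^2m^2$ edges between the unused parts of $V_{i+1}$ and $Y$, choose a path there, with its $\sx$-vertices in $V_{i+1}$ and its $\sy$-vertices in $Y$.
\end{enumerate}
By the choice of $w$ and Claim~\ref{claim:sparse}, the second step uses at most $|Y|/k\le(\frac1{k+1}-\frac\beta{2k})m$ vertices of $V_{i+1}$. So, by~\ref{P1}, when it stops every vertex still has at least $(\frac\beta{2k}-20\gamma)m\ge\eps m$ unused neighbours in $V_{i+1}$. The stopping rule then implies that fewer than $\eps m$ vertices of $Y$, and hence of $V_i$, are unused.

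Let $P_1,\dots,P_s$ be all the paths chosen. They avoid $V_M$, and $s\le n/L$. The number of vertices of $U$ that they miss is at most
\[
(M-2)\eps m+|V_{M-1}|+|V_M|\le4m\le\xi\gamma n\,.
\]

\textbf{Connecting and absorbing.}
The word $w$ begins and ends with $\sy\sy$. By~\ref{F3} and~\ref{P3}, each end-pair of $P_0,P_1,\dots,P_s$ therefore has at least $\zeta n$ common neighbours in $V_M$, where $\zeta=\eps^{17}/2$. Also $\delta(G[V_M])\ge\zeta n$ by~\ref{P1}, and $s+1\le\zeta n/12$. So Lemma~\ref{lem:connect} with $R=V_M$ joins these paths into a square cycle.

This cycle misses at most $\xi\gamma n$ vertices. We can thus greedily assign to each missing vertex its own absorber in $\cA$. Replacing each assigned absorber by the path~\eqref{eq:absorb} gives a spanning square cycle.
\end{proof}

\section{Proof of auxiliary lemmas}
\label{sec:aux}

The first proof applies to $4$-cycles the deletion argument that is commonly used to find long tight paths in dense hypergraphs (compare~\cite{RRS}).

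\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $\zeta=\eta^4$. By two applications of the Cauchy--Schwarz inequality, at least $e(X,Y)^4/(|X||Y|)^2\ge16\zeta n^4$ quadruples $(x,x',y,y')\in X^2\times Y^2$ have $xy,xy',x'y,x'y'\in E(G)$. Only $O(n^3)$ of them repeat a vertex, so there are more than $\zeta n^4$ cycles of length four between $X$ and $Y$. Whenever three vertices lie together in at least one but fewer than $\zeta n$ of the remaining cycles, discard those cycles. At most $\binom n3\zeta n$ cycles are discarded in total. We are left with a non-empty family $\cQ$ such that any three vertices of a member lie together in at least $\zeta n$ members.

Take any member of $\cQ$ as the \emph{current} cycle, and on each side declare one of its two vertices to be the older. For $i=1,\dots,h$, drop the older vertex on the side given by $w_i$. Replace it by a vertex $v_i\notin\{v_1,\dots,v_{i-1}\}$, which becomes the younger vertex on that side, so that the current cycle is again in $\cQ$. There are at least $\zeta n-h\ge\zeta n/2$ choices for each $v_i$.

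At all times the current cycle contains the last two vertices chosen on each side (all of them, if there are fewer). So \ref{F1} and~\ref{F2} hold. If $w_i=w_{i+1}$, then $v_i$ and $v_{i+1}$ lie on the same side of a member of $\cQ$. A vertex on its other side can be replaced in at least $\zeta n$ ways, which gives~\ref{F3}. This proves~\ref{path:count}.

There are at most $3^n$ pairs $(X,Y)$, so~\ref{path:find} follows from~\ref{path:count} and Lemma~\ref{lem:hit} applied to $F_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
For $D,D'\subseteq S\subseteq V$, let $\cF(S,D,D')$ be the set of tuples $(u_1,\dots,u_6)$ in $S$ with
\[
u_1,u_2\in D\cap N(u_3)\qquad\text{and}\qquad u_5,u_6\in D'\cap N(u_4)\,.
\]
Such a tuple is a square path as soon as $u_1u_2u_4u_3u_5u_6$ is a path in $\Gamma$. Suppose that $|D|$, $|D'|$ and $\delta(G[S])$ are all at least $\zeta n/2$. Then
\[
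\sum_{u\in S}|N(u)\cap D|^2\ge\frac1n\Big(\sum_{v\in D}|N(v)\cap S|\Big)^2\ge\frac{\zeta^4n^3}{16}\,,
\]
and likewise for $D'$. Hence $|\cF(S,D,D')|\ge\zeta^8n^6/256-O(n^5)$. Paths are thin, so by Lemma~\ref{lem:hit} a.a.s.\ $\cF(S,D,D')$ contains a square path for every such triple $(S,D,D')$.

Now choose $Q_1,\dots,Q_s$ in turn, with $P_{s+1}=P_1$. At step $i$ let $S$ be the unused part of $R$. Let $D$ be the common neighbourhood in $S$ of the last two vertices of $P_i$, and let $D'$ be that of the first two vertices of $P_{i+1}$. Since $|R\setminus S|\le6s\le\zeta n/2$, the set $\cF(S,D,D')$ contains a square path. It joins $P_i$ to $P_{i+1}$, and we take it as $Q_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $\eta=1/(20k^2)$, $\xi=\frac14(\eta^4/2)^{12}$ and
\[
w=\sy\sy\sx\sy\sx\sy\sy\sx\sy\sx\sy\sy\,.
\]
Given $v\in V$, choose $Y\subseteq N(v)$ of size $\lfloor\frac n{4k}\rfloor$ and put $X=V\setminus Y$. Then $e(X,Y)\ge\eta n^2$. By Lemma~\ref{lem:path}\ref{path:count}, the set $\cF_v$ of $(w,\eta^4)$-frames in $(X,Y)$ has size at least $4\xi n^{12}$. In such a frame exactly $v_3,v_5,v_8,v_{10}$ lie in $X$, so~\ref{F2} gives the edges $v_2v_5$ and $v_8v_{11}$. Thus every member of $\cF_v$ that carries $F_w$ is an absorber for $v$. By~\ref{F3}, its end-pairs have at least $\xi n$ common neighbours.

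By Lemma~\ref{lem:hit}, a.a.s.\ every set of at least $n/2$ vertices contains a tuple that carries $F_w$. In that case we greedily pick $s=\lfloor\gamma n\rfloor$ disjoint such tuples $T_1,\dots,T_s$. Let $\pi$ be a uniformly random permutation of $V$, independent of $\Gamma$. The graph $\pi(\Gamma)$ has the same distribution as $\Gamma$, so it suffices to find $\cA$ in $G\cup\pi(\Gamma)$. Note that each $\pi(T_i)$ carries $F_w$ in $\pi(\Gamma)$.

Fix $\Gamma$ and $v$, and reveal $\pi(T_1),\dots,\pi(T_s)$ in order. Each is uniform among the tuples disjoint from its predecessors, and at most $144\gamma n^{12}\le\xi n^{12}$ tuples meet those predecessors. So each lies in $\cF_v$ with conditional probability at least $3\xi$. The number of $i$ with $\pi(T_i)\in\cF_v$ therefore dominates a binomial variable with parameters $s$ and $3\xi$. By Lemma~\ref{lem:bd}, it is at least $\xi\gamma n$ with probability $1-e^{-\Omega(n)}$. A.a.s.\ this holds for all $v$, and we let $\cA$ consist of those $\pi(T_i)$ that belong to some $\cF_v$.
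\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

For fixed $k$, the parameters $1/\gamma$, $M$ and $L$ in Section~\ref{sec:stability} are polynomial in $1/\beta$. By~\eqref{eq:hit}, Theorem~\ref{thm:stability} therefore holds with a constant $C$ that is at most exponential in a polynomial of $1/\beta$, rather than of the tower type that comes with the Regularity Lemma.

The argument depends on the fact that the random edges of our paths form small pieces joined by bridges. For the third power of a Hamilton cycle and $\alpha<\frac12$, the natural constructions discussed in~\cite[Section~8]{BPSS} do not have this form, and the present proof does not answer the questions raised there.

\appendix

\section{Supplementary proofs}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
We may assume that $F$ has an edge and that $\cF\ne\emptyset$. For a tuple $T$ let $F_T$ be the corresponding copy of $F$ in the complete graph on $V$. Put
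\[
\mu=|\cF|p^{e(F)}\qquad\text{and}\qquad\Delta=\sum p^{2e(F)-e(F_T\cap F_{T'})}\,,
\]
where the sum is over all $(T,T')\in\cF^2$, including $T=T'$, for which $F_T$ and $F_{T'}$ share an edge. Janson's inequality~\cite[Theorem~2.14]{JLR} bounds the probability in~\eqref{eq:hit} by $\exp(-\mu^2/(2\Delta))$.

Let $J$ be a subgraph of $F$ with at least one edge. Its edges are partitioned by its blocks $K$, that is, by its bridges and maximal $2$-connected subgraphs, and $\sum_K(v(K)-1)\le v(J)-1$. Each block is a subgraph of $P_k^2$, so $2\le v(K)\le k$ and $e(K)\le2v(K)-3$. By~\eqref{eq:lambda} and $\lambda\ge1$,
\[
n^{v(J)-1}p^{e(J)}\ge\prod_Kn^{v(K)-1}p^{e(K)}\ge\lambda\,.
\]
Thus a pair $(T,T')$ with exactly $j$ common vertices contributes at most $p^{2e(F)}n^{j-1}/\lambda$ to $\Delta$. For a given $T$ there are at most $\binom hjh^jn^{h-j}$ such tuples $T'$. Summing over $j$ and $T$ gives
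\begin{equation}
\label{eq:Delta}
\Delta\le(h+1)^h\,|\cF|\,p^{2e(F)}\,n^{h-1}/\lambda\,,
\end{equation}
and~\eqref{eq:hit} follows. If $|\cF|\ge\eta n^h$ and $\lambda\ge6(h+1)^h/\eta$, then the bound in~\eqref{eq:hit} is at most $e^{-3n}=o(8^{-n})$. A union bound gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uncovered}]
Let $f=f(\Gamma)$ be the number of vertices of $B$ in no copy of $P_k^2$. A vertex lies in at most $kn^{k-1}$ tuples of length $k$. Decreasing events are positively correlated by Harris's inequality~\cite[Theorem~2.15]{BLM}, so
\[
\EE f\ge|B|\,(1-p^{2k-3})^{kn^{k-1}}\ge\tfrac12ne^{-2k\lambda}=\tfrac12n^{1-1/(4k)}\,.
\]
For a pair $e$ of vertices, let $N_e(\Gamma)$ be the number of copies of $P_k^2$ in $\Gamma$ that use the edge $e$. Then $|f(\Gamma+e)-f(\Gamma-e)|\le kN_e(\Gamma+e)$ and $p\,\EE[N_e(\Gamma+e)^2]=\EE[N_e(\Gamma)^2]$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} now gives
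\[
\Var f\le p\sum_e\EE\big[(f(\Gamma+e)-f(\Gamma-e))^2\big]\le k^2\sum_e\EE[N_e(\Gamma)^2]\le2k^3\Delta\,,
\]
where $\Delta$ is as in the previous proof, for $F=P_k^2$ and the set $\cF$ of all $k$-tuples. By~\eqref{eq:Delta}, $\Delta\le(k+1)^k\lambda n=o((\EE f)^2)$. Chebyshev's inequality shows that a.a.s.\ $f\ge\frac12\EE f$.
\end{proof}

\end{document}
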